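# Complete hyperentangled Greenberger-Horne-Zeilinger state analysis at the efficiency limit of lossy cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two error-free schemes for the complete analysis of $N$-photon hyperentangled Greenberger-Horne-Zeilinger (GHZ) states in polarization and time-bin degrees of freedom, and we determine the best scaling that lossy cavities allow. Let $\eta$ be the success probability of one loss-balanced photon-atom gate. The most economical known design needs $2N$ gates, which gives the efficiency $\eta^{2N}$. Our first scheme uses a single four-level atom, reflects each photon at most once, and has efficiency $[4\eta/(3+\eta)]^N$. The second balances the losses of all photons together and reaches $\eta^{3N/4}$ up to a polynomial factor. We prove that $\eta^{3N/4}$ cannot be exceeded with any number of atoms, reflections or feed-forward steps, provided that the photons do not interfere with other photons and that runs with a lost photon are rejected.

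## 1. Introduction

Measurements in an entangled basis are the key step of teleportation, dense coding and entanglement swapping. When photons are entangled in several degrees of freedom (DOFs) at once, which is called hyperentanglement [1], each of them carries more information, and the corresponding measurement becomes harder. For multiparty protocols this measurement is the hyperentangled GHZ state analysis (HGSA). Linear optics alone cannot complete it even for two photons [2,3], so a nonlinear element is usually added.

In 2012, Xia *et al.* obtained a complete HGSA from cross-Kerr nonlinearity [4]. In the same year, Wang *et al.* showed that two quantum-dot spins suffice for any photon number $N$, with every photon meeting both spins [5]. In 2016, Li and Ghose introduced a self-assisted scheme with $N$ nondemolition measurements [6]. In 2019, Li *et al.* gave an error-rejecting two-spin analyzer for a single DOF [7]. In 2022, Zeng treated polarization and time-bin hyperentanglement with $N$ atoms and $3N-2$ controlled phase flip (CPF) gates [8]. In 2023, balanced cavities were used to bring the fidelity of HGSA to unity in the presence of loss [9]. To our knowledge, the $2N$ gates of Ref. [5] are the smallest count for two DOFs.

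In a real cavity, an error-free CPF gate succeeds only with some probability $\eta<1$. Built from such gates, the designs of Refs. [8] and [5] have efficiencies $\eta^{3N-2}$ and $\eta^{2N}$. In this paper we lower the exponent to $3N/4$ and prove that it is optimal. More precisely, the best efficiency of an error-free analyzer in the class defined in Section 4 satisfies

$$
\max\left\{\Big(\frac{4\eta}{3+\eta}\Big)^{N},\ \frac{\eta^{\lceil 3N/4\rceil}}{(N+1)^3}\right\}\le p_{\rm opt}\le \eta^{3N/4}. \tag{1}
$$

Several ingredients come from earlier work. Storing the GHZ phases in matter while the detectors read the parities is the idea of Ref. [5]. Routing the modes of one photon to a multi-qubit register was proposed in Ref. [10], and Ref. [11] serves the modes one by one with a single absorbing qubit. Kikura *et al.* balance the losses of two cavities by sending opposite components of one photon to them [12]. What is new here is the two analyzers and the $N$-photon bound.

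## 2. The principle of CPF gate with a lossy cavity

We use the reflection gate of Duan and Kimble [13] in the long-pulse limit. A single-sided cavity has output coupling $\kappa_{\rm ex}$, internal loss $\kappa_{\rm in}$ and detuning $\Delta_c$. The atomic ground level $|a\rangle$ couples to its own excited level with strength $g_a\le g$, detuning $\Delta_a$ and decay rate $\gamma$. The reflection amplitude is [12,14]

$$
r_a=\frac{Z_a-\kappa_{\rm ex}}{Z_a+\kappa_{\rm ex}},\qquad Z_a=\kappa_{\rm in}-i\Delta_c+\frac{g_a^2}{\gamma-i\Delta_a}. \tag{2}
$$

In terms of the internal cooperativity $C=g^2/(2\kappa_{\rm in}\gamma)$, define

$$
\Lambda=\sqrt{1+2C},\qquad \eta=\Big(\frac{\Lambda-1}{\Lambda+1}\Big)^2 . \tag{3}
$$

On resonance and with $\kappa_{\rm ex}=\kappa_{\rm in}\Lambda$, Eq. (2) gives $r=+\sqrt\eta$ for $g_a=g$ and $r=-\sqrt\eta$ for $g_a=0$ [14]. If the polarization that bypasses the cavity is attenuated equally, one obtains an error-free CPF gate with success probability $\eta$. This is the best value for such a gate with a single reflection [15].

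We take an atom with four ground levels $|a\rangle$, where $a\in\{00,01,10,11\}$. At any time two levels are coupled with strength $g$ and two are uncoupled. An example is a cavity-coupled electron spin together with a nuclear spin. Labels are added bitwise modulo 2, and $j\cdot a$ is their inner product modulo 2. Define

$$
\chi_j=\sum_a(-1)^{j\cdot a}|a\rangle\langle a|,\qquad \chi_j\chi_{j'}=\chi_{j+j'} . \tag{4}
$$

For $j\ne00$, exactly two levels satisfy $j\cdot a=0$. Control pulses move these two into the coupled positions before a time slot and move them back afterwards. A photon reflected in that slot applies $\sqrt\eta\,\chi_j$ to the atom. If the photon is in another mode, the pulses cancel. The operator $\chi_{00}=1$ needs no reflection.

## 3. Complete HGSA for polarization and time-bin hyperentanglement

Let $H,V$ be the polarizations and $S,L$ the early and late time-bins. We label the four states of a photon by $z=z^Pz^T$, so that $|00\rangle=|HS\rangle$, $|01\rangle=|HL\rangle$, $|10\rangle=|VS\rangle$ and $|11\rangle=|VL\rangle$. The $4^N$ hyperentangled GHZ states, with $N\ge2$, are

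$$
|\Phi_{x,s}\rangle=\frac12\sum_a(-1)^{s\cdot a}\,|a+x_1\rangle|a+x_2\rangle\cdots|a+x_N\rangle,\qquad x_1=00 . \tag{5}
$$

Each is the product of a polarization GHZ state and a time-bin GHZ state. The labels $x_k$ hold the parity information and $s$ holds the two signs. For photons and atoms alike we also use the conjugate basis

$$
|\tilde l\rangle=\frac12\sum_z(-1)^{l\cdot z}|z\rangle . \tag{6}
$$

The *efficiency* of an analyzer is the probability that it announces a result, averaged over the $4^N$ inputs. The analyzer is *error-free* if every announced result is correct. As in Refs. [5,8], switches, delay lines, detectors and atomic control are taken to be ideal.

### 3.1. Three photons and one atom

The atom is prepared in $|\widetilde{00}\rangle$. The photons arrive one after another, and each undergoes four operations.

1. Pockels cells and interferometers convert the two DOFs into four paths. Beam splitters then separate the conjugate modes $|\tilde l\rangle$.
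2. Each mode $l$ is split into four rails $m$, with amplitude $\alpha$ for $m=l$ and $\beta$ for $m\neq l$. We choose
$$\alpha^2=\frac{\eta}{3+\eta},\qquad \beta^2=\frac1{3+\eta},$$
so that $\alpha^2+3\beta^2=1$ and $\alpha=\beta\sqrt\eta$.
3. The four components with $m=l$ bypass the cavity. Each of the other twelve is reflected in its own slot, with $j=l+m$.
4. The delays are equalized. Within each rail the four modes are recombined by the inverse of the network (6) and detected. The click gives a rail $m$ and a label $y$.

The photon occupies only one component, so it is reflected at most once. After the third operation every component has amplitude $\alpha$, and the action on the photon and the atom is

$$
|\tilde l\rangle\ \longrightarrow\ \alpha\sum_m|m,\tilde l\rangle\otimes\chi_{l+m}. \tag{7}
$$

Since $\frac12\sum_l(-1)^{l\cdot w}\langle\tilde l|=\langle w|$, the click $(m,y)$ corresponds to the operator

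$$
K_{m,y}=\frac\alpha2\sum_l(-1)^{l\cdot y}\,\langle\tilde l|\otimes\chi_{l+m}
=\alpha\sum_a\langle a+y|\otimes\chi_m|a\rangle\langle a| . \tag{8}
$$

Apply Eq. (8) to the three photons of $|\Phi_{x,s}\rangle$. The overlap $\langle a+y_1,a+y_2,a+y_3|\Phi_{x,s}\rangle$ vanishes unless $y_k=y_1+x_k$ for all $k$, and then it equals $\frac12(-1)^{s\cdot(a+y_1)}$. Hence

$$
|\Phi_{x,s}\rangle|\widetilde{00}\rangle\ \longrightarrow\ \frac{\alpha^3}{2}(-1)^{s\cdot y_1}\,|\tilde t\,\rangle,\qquad t=s+m_1+m_2+m_3 . \tag{9}
$$

One measurement of the atom in the conjugate basis gives $t$. The clicks and $t$ then identify all 64 states, as listed in Table 1.

**Table 1.** Decoding rule, applied to the polarization bits and to the time-bin bits separately. The sign is $+$ if the corresponding bit of $t+m_1+m_2+m_3$ is 0, and $-$ otherwise.

| Bit of $y_1+y_2$ | Bit of $y_1+y_3$ | Polarization state | Time-bin state |
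|---|---|---|---|
| 0 | 0 | $HHH\pm VVV$ | $SSS\pm LLL$ |
| 0 | 1 | $HHV\pm VVH$ | $SSL\pm LLS$ |
| 1 | 0 | $HVH\pm VHV$ | $SLS\pm LSL$ |
| 1 | 1 | $HVV\pm VHH$ | $SLL\pm LSS$ |

### 3.2. $N$ photons and one atom

The same calculation holds for any $N$, with $\alpha^3$ replaced by $\alpha^N$. The input is identified by

$$
x_k=y_1+y_k,\qquad s=t+\sum_k m_k . \tag{10}
$$

A given input has $4\cdot4^N$ possible records, labelled by $y_1$ and the rails, and each has probability $\alpha^{2N}/4$. The scheme is therefore error-free, and its efficiency for every input is

$$
p_1=(4\alpha^2)^N=\Big(\frac{4\eta}{3+\eta}\Big)^N . \tag{11}
$$

A simpler version keeps only the rail $m=00$ and attenuates the bypass. It needs three slots per photon and has efficiency $\eta^N$. For $\eta=1$ it is deterministic, with $3N/4$ reflections on average.

### 3.3. Balancing the losses of all photons together

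The scheme above equalizes the loss for each photon separately. This is more than a GHZ state requires, because only the four terms of Eq. (5) must end up with equal weights. Different photons favor different terms, and their imbalances largely cancel.

To use this fact, take a register of two four-level systems $A$ and $B$. This amounts to four qubits, only one of which couples to the cavity.

For each photon, $B$ is prepared in $|\widetilde{00}\rangle$. The three original modes $z\ne00$ are reflected and apply $\sqrt\eta\,\chi_z$ to $B$. The mode $00$ bypasses the cavity without attenuation. Thus

$$
|z\rangle|\widetilde{00}\rangle_B\longrightarrow w_z|z\rangle|\tilde z\rangle_B,\qquad w_{00}=1,\quad w_{z\neq00}=\sqrt\eta . \tag{12}
$$

The photon is detected in the conjugate basis. The result $l$ contributes the factor $\frac12(-1)^{l\cdot z}$. We map $|\tilde z\rangle_B$ to $|z\rangle_B$ and apply $\chi_l$ to remove the sign. The four results then have the same effect, and together they perform the transfer $|z\rangle\to w_z|z\rangle_B$.

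After the first photon, the content of $B$ is moved to $A$. After each later photon $k$, two CNOT gates add $A$ to $B$, and $B$ is measured. In every term of Eq. (5), $B$ holds $(a+x_k)+a=x_k$. The measurement therefore gives $x_k$ and preserves the superposition over $a$.

Let $n_a$ be the number of indices $k$ with $x_k=a$. In the term $a$, exactly these $n_a$ photons bypass the cavity. After all photons, $A$ is in the unnormalized state

$$
\frac12\sum_a(-1)^{s\cdot a}\,\eta^{(N-n_a)/2}|a\rangle . \tag{13}
$$

The numbers $n_a$ are now known. Let $n_{\min}$ be the smallest of them. We apply the heralded filter $|a\rangle\to\eta^{(n_a-n_{\min})/2}|a\rangle$, using $B$ as its ancilla. The state becomes $\eta^{(N-n_{\min})/2}|\tilde s\rangle$, and measuring it gives $s$. This scheme is also error-free, with efficiency

$$
p_2=\mathbb E_x\big[\eta^{\,N-n_{\min}}\big]. \tag{14}
$$

Adding a common random label to all $x_k$ only permutes the $n_a$. We may therefore evaluate Eq. (14) for $N$ independent uniform labels. There are at most $(N+1)^3$ possible vectors $(n_a)$, so the most probable one has probability at least $(N+1)^{-3}$. Its entries differ by at most one, since otherwise moving one unit from the largest entry to the smallest would increase the multinomial coefficient. It thus has $n_{\min}=\lfloor N/4\rfloor$, and

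$$
p_2\ge\frac{\eta^{\lceil3N/4\rceil}}{(N+1)^3}. \tag{15}
$$

Known random bit flips applied to the incoming photons make the efficiency equal to $p_2$ for every input.

For $0<\eta<1$, the inequality of arithmetic and geometric means gives $(3+\eta)/4>\eta^{1/4}$, that is, $4\eta/(3+\eta)<\eta^{3/4}$. Hence $p_2/p_1$ grows exponentially for large $N$. For a few photons the first scheme is better. For example, $p_2=\eta^3<p_1$ when $N=3$.

## 4. The efficiency limit of complete HGSA

We now define the class of analyzers. Photon $k$ travels in its own optical circuit $O_k$, which contains no other photon. All atoms together form a register of arbitrary size, whose initial state is independent of the input. An analyzer is a finite sequence of steps, each of which may depend on all earlier results. There are three kinds of step.

- (i) An arbitrary operation or measurement on one $O_k$.
- (ii) An arbitrary operation or measurement on the register.
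- (iii) The reflection of one mode of one photon according to Eq. (2), from a cavity with cooperativity at most $C$, with any output coupling and any detunings.

A run is rejected if a photon is lost in a cavity, as in a coincidence experiment. Otherwise the analyzer announces a label or reports failure. A photon may be reflected any number of times. The class contains the analyzer of Ref. [8], the two-spin design built from the gate (2), and both schemes of Section 3.

**Theorem.** *Let $0<C<\infty$, and let $\eta$ be given by Eq. (3). Suppose that an analyzer of this class has efficiency $p>0$, and that its announced label is correct with conditional probability $F$. Then*

$$
p\le\eta^{N(1-q)},\qquad q=\Big(\tfrac12\sqrt F+\sqrt{1-F}\Big)^2 . \tag{16}
$$

*In particular, an error-free analyzer has $p\le\eta^{3N/4}$.*

The proof uses reference systems, as in entanglement-cost bounds for measurements [16]. It follows a quantity related to the largest Schmidt coefficient, which is a standard entanglement monotone [17]. The first lemma is a form of the invariance known for two-state microwave impedances [18]; see also Ref. [15].

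### 4.1. Two lemmas

**Lemma 1.** *For every cavity setting there is a number $\zeta$ with $|\zeta|<1$ such that $|r_a-\zeta|^2\le\eta\,|1-\bar r_a\zeta|^2$ for all levels $a$.*

*Proof.* Put $Z_*=\kappa_{\rm in}\Lambda-i\Delta_c$ and $\zeta=(Z_*-\kappa_{\rm ex})/(Z_*+\kappa_{\rm ex})$. Since $\mathrm{Re}\,Z_*>0$, we have $|\zeta|<1$. Substitution gives

$$
\frac{|r_a-\zeta|}{|1-\bar r_a\zeta|}=\frac{|Z_a-Z_*|}{|\bar Z_a+Z_*|}=\frac{|X-\Lambda|}{|X+\Lambda|},\qquad X=1+\frac{g_a^2}{\kappa_{\rm in}(\gamma-i\Delta_a)} . \tag{17}
$$

For real $\delta$, the number $1/(1-i\delta)$ lies on the circle with diameter $[0,1]$. Also $g_a^2/(\kappa_{\rm in}\gamma)\le\Lambda^2-1$. So $X$ lies in the closed disk with diameter $[1,\Lambda^2]$. The Möbius map $X\mapsto(X-\Lambda)/(X+\Lambda)$ has real coefficients, and its pole is outside this disk. It therefore maps the disk onto the disk with diameter $[-\sqrt\eta,\sqrt\eta]$. ∎

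For a vector $u$, let $\Pi_u$ be the projector onto $\mathbb Cu$, with $\Pi_0=0$. Define

$$
M(u)=\Pi_u+\eta^{-1}(1-\Pi_u). \tag{18}
$$

For every vector $\phi$,

$$
\langle\phi|M(u)|\phi\rangle=\min_{v\in\mathbb Cu}\left[\frac{\|v\|^2}{1-\eta}+\frac{\|\phi-v\|^2}{\eta}\right], \tag{19}
$$

and the minimum is attained at $v=(1-\eta)\Pi_u\phi$.

**Lemma 2.** *(a) If $\sum_iE_i^\dagger E_i=1$, then $\sum_iE_i^\dagger M(E_iu)E_i\le M(u)$.*

*(b) Let $J$ be a projector and $G_r=1-J+rJ$. If $|r|\le1$, $|\zeta|<1$ and $|r-\zeta|^2\le\eta|1-\bar r\zeta|^2$, then $G_r^\dagger M(G_\zeta u)G_r\le M(u)$.*

*Proof.* Fix $\phi$, and let $v$ attain the minimum in Eq. (19).

For (a), use $E_iv$ as the trial vector for $E_i\phi$. Summing over $i$ restores $\|v\|^2$ and $\|\phi-v\|^2$.

For (b), use $G_\zeta v$ as the trial vector for $G_r\phi$. The components outside the range of $J$ do not change. Write $v'=Jv$ and $\phi'=J\phi$. The old bracket in Eq. (19) minus the new one, multiplied by $\eta(1-\eta)$, equals

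$$
(1-|\zeta|^2)\|v'\|^2+(1-\eta)(1-|r|^2)\|\phi'\|^2-2(1-\eta)\,\mathrm{Re}\big[(1-\bar r\zeta)\langle\phi'|v'\rangle\big]. \tag{20}
$$

By the Cauchy-Schwarz inequality, this is nonnegative whenever

$$
(1-|\zeta|^2)(1-|r|^2)\ge(1-\eta)|1-\bar r\zeta|^2 . \tag{21}
$$

The left side of Eq. (21) equals $|1-\bar r\zeta|^2-|r-\zeta|^2$, so Eq. (21) is the hypothesis. ∎

### 4.2. Proof of the theorem

*Reference systems.* Entangle photon $k$ with a four-level reference $R_k$ in the state $|\Omega\rangle=\frac12\sum_z|z\rangle|z\rangle$. The basis (5) is real and orthonormal, so

$$
|\Omega\rangle^{\otimes N}=2^{-N}\sum_{x,s}|\Phi_{x,s}\rangle_R\,|\Phi_{x,s}\rangle_O . \tag{22}
$$

Measuring the references in this basis prepares a uniformly random input. The analyzer never acts on them, so we may postpone this measurement. Then $F$ is the conditional probability that the references are found in the announced state.

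We purify the register and include all unobserved Kraus indices in the record. Each record $\omega$ without a cavity loss then has an unnormalized pure state $\psi_\omega$.

*A quantity that cannot increase.* Along each record we define vectors $u_k$ in the space of $R_kO_k$. Initially $u_k=\Omega$, and it is updated as follows.

- A step (i) on $O_k$ with Kraus operator $E$ replaces $u_k$ by $Eu_k$.
- A step (iii) on photon $k$ replaces $u_k$ by $G_\zeta u_k$. Here $J$ projects on the reflected mode and $\zeta$ is taken from Lemma 1.
- All other steps leave $u_k$ unchanged.

Consider the sum over the current records without a cavity loss,

$$
W=\sum_\omega\langle\psi_\omega|\,M(u_1)\otimes\cdots\otimes M(u_N)\,|\psi_\omega\rangle . \tag{23}
$$

Initially $W=1$. A step (ii) leaves $W$ unchanged, because the operators $M(u_k)$ do not act on the register. A step (i) cannot increase $W$, by Lemma 2(a) tensored with the positive operators of the other photons.

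In a step (iii) without loss, the state is multiplied by $K=\sum_aG_{r_a}\otimes|a\rangle\langle a|$. Lemmas 1 and 2(b) give

$$
K^\dagger M(G_\zeta u_k)K=\sum_aG_{r_a}^\dagger M(G_\zeta u_k)G_{r_a}\otimes|a\rangle\langle a|\ \le\ M(u_k)\otimes1 . \tag{24}
$$

This inequality can also be tensored with the other factors. Hence $W\le1$ at the end, and this remains true if only the accepted records are kept.

*The value of $W$ on accepted records.* Form the unit vector $\Psi=p^{-1/2}\bigoplus_\omega\psi_\omega$ over the accepted records, and the commuting projectors $\Pi_k=\bigoplus_\omega\Pi_{u_k(\omega)}$. The product in Eq. (23) equals $\eta^{-\sum_k(1-\Pi_k)}$. By Jensen's inequality,

$$
1\ge p\,\langle\Psi|\eta^{-\sum_k(1-\Pi_k)}|\Psi\rangle\ge p\,\eta^{-\sum_k(1-\|\Pi_k\Psi\|^2)} . \tag{25}
$$

Let $Q$ project the references, in each record, onto the announced GHZ state. Then $\|Q\Psi\|^2=F$. Within one record, a unit vector in the range of $Q$ has the form $|\Phi_{x,s}\rangle_R|\xi\rangle$. Its reduced state on $R_kO_k$ is $\frac14 1\otimes\sigma$ for some density operator $\sigma$, so all its eigenvalues are at most $1/4$. Since $\Pi_{u_k}$ has rank at most one, $Q\Pi_kQ\le Q/4$. It follows that

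$$
\|\Pi_k\Psi\|\le\|\Pi_kQ\Psi\|+\|(1-Q)\Psi\|\le\tfrac12\sqrt F+\sqrt{1-F}. \tag{26}
$$

Equations (25) and (26) give Eq. (16). ∎

Together with Eqs. (11) and (15), the theorem proves Eq. (1). In particular,

$$
\lim_{N\to\infty}p_{\rm opt}^{1/N}=\eta^{3/4}=\left(\frac{\sqrt{1+2C}-1}{\sqrt{1+2C}+1}\right)^{3/2}. \tag{27}
$$

### 4.3. Lossless cavities and more DOFs

The same method shows that a deterministic error-free analyzer with lossless cavities needs at least $3N/4$ reflections on average. Take $\zeta=0$ and follow $\sum_\omega\langle\psi_\omega|\Pi_{u_k}|\psi_\omega\rangle$ for a fixed $k$. It starts at 1 and ends at no more than $1/4$. Steps that do not involve photon $k$ leave it unchanged, and by Lemma 2(a) a step (i) cannot lower it.

In a reflection of photon $k$, the projector $\Pi_{(1-J)u_k}$ commutes with the unitary $K$. Moreover, $\Pi_{(1-J)u_k}+J\ge\Pi_{u_k}$, because the left side is a projector whose range contains $u_k$. The sum therefore drops by at most the probability that the photon is reflected in that step. So each photon is reflected at least $3/4$ times on average, and the scheme of Section 3.2 attains this value.

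All the arguments carry over to $D$ two-valued DOFs. With $d=2^D$, the labels become $D$-bit strings, the single atom has $d$ levels of which half are coupled, and the numbers 4 and 3 become $d$ and $d-1$. The result is

$$
\max\left\{\Big(\frac{d\eta}{d-1+\eta}\Big)^N,\ \frac{\eta^{\lceil(1-1/d)N\rceil}}{(N+1)^{d-1}}\right\}\le p_{\rm opt}\le\eta^{(1-1/d)N}. \tag{28}
$$

Using one gate per DOF and photon gives only $\eta^{DN}$. By contrast, the optimal exponent stays below $N$ however many DOFs are used.

## 5. Discussion and summary

The basic elements of our schemes have been demonstrated. In 2014, Reiserer *et al.* realized the reflection gate between a photon and a trapped atom [19]. In 2022, Stas *et al.* operated a cavity-coupled electron spin together with a nuclear spin in one color center [20], which is the type of four-level system needed in Section 3.1.

Table 2 evaluates the closed formulas for $C=180$, where $\eta=0.81$. For three photons, the single-atom scheme more than doubles the efficiency of the two-spin design and comes within about 1% of the limit. In general its ratio to the limit is $[4\eta^{1/4}/(3+\eta)]^N$, and the bracket equals $1-\frac{3}{32}(1-\eta)^2+O((1-\eta)^3)$. It is thus optimal to first order in the loss for every $N$.

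**Table 2.** Efficiency of error-free HGSA at $\eta=0.81$. The two earlier designs are evaluated with the loss-balanced gate of Section 2.

| Analyzer | Efficiency | $N=3$ | $N=10$ | $N=20$ |
|---|---|---|---|---|
| $N$ atoms [8] | $\eta^{3N-2}$ | 0.229 | $2.7\times10^{-3}$ | $4.9\times10^{-6}$ |
| Two spins [5] | $\eta^{2N}$ | 0.282 | 0.0148 | $2.2\times10^{-4}$ |
| One atom, Eq. (11) | $[4\eta/(3+\eta)]^N$ | 0.615 | 0.198 | 0.0391 |
| Upper bound | $\eta^{3N/4}$ | 0.622 | 0.206 | 0.0424 |

The price of this gain is control. Equation (11) needs twelve slots per photon with atomic pulses between them, and the collective scheme needs three slots and a four-qubit register. Both require phase-stable switching, whose losses we have not included.

The theorem also has a definite scope. It does not cover interference between photons, which with ancillary photons allows nearly deterministic linear-optical measurements [21]. Nor does it cover laser-assisted absorption, or protocols that accept a run after a photon has been lost. Within its scope, the polynomial factor in Eq. (1) remains undetermined.

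In summary, all $4^N$ hyperentangled GHZ states in polarization and time-bin DOFs can be distinguished without error using one atom and at most one reflection per photon. With a four-qubit register and collective balancing of the losses, the efficiency scales as $\eta^{3N/4}$ instead of $\eta^{2N}$, and no analyzer in the class considered has a better exponent.
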